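\documentclass[twoside,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\begin{center}
\textbf{\Large Sasakian Ricci solitons:\\
a short proof of the Ghosh--Sharma theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
\textbf{Abstract: }Ghosh and Sharma showed that a non-Einstein Ricci soliton
with Sasakian metric is expanding and null $\eta$-Einstein, and that its vector
field generates $D$-homothetic deformations. We give a short proof of the full
statement in which no covariant derivative is taken. After subtraction of an
explicit Killing field, the soliton field rescales the contact form. Linear
algebra then shows that the transverse metric is Einstein. That metric also has
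a non-isometric homothety, so it is Ricci-flat.

\section{Introduction}
A Riemannian metric $g$, a vector field $V$ and a constant $\lambda$ form a
Ricci soliton when
\begin{equation}\label{sol}
\Lie_V g+2\Ric+2\lambda g=0,
\end{equation}
where $\Lie$ stands for Lie differentiation. Such metrics give the self-similar
solutions of the Ricci flow. One speaks of an expanding soliton if $\lambda>0$,
a steady one if $\lambda=0$, and a shrinking one if $\lambda<0$. The soliton is
called non-trivial if $g$ is not Einstein.\\

Sasakian manifolds are a rich source of Einstein metrics in odd dimensions
\cite{BG}, and this led H.-D. Cao to ask whether they also carry non-trivial
shrinking solitons (see \cite{HZ}). Sharma \cite{Sh}, and independently He and
Zhu \cite{HZ}, excluded non-trivial gradient solitons. Sharma and Ghosh
\cite{SG} treated an arbitrary $V$ in dimension 3. The general case was settled
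by Ghosh and Sharma \cite[Theorem 1]{GS} through the result below, which needs
neither compactness nor completeness. Our purpose is to prove it more simply.

\begin{theorem}[Ghosh--Sharma]
Let $M(\eta,\xi,g,\varphi)$ be a Sasakian manifold of dimension $2n+1$, and
suppose that $(g,V,\lambda)$ is a non-trivial Ricci soliton. Then:
\begin{itemize}
\item[(i)] $\Ric=-2g+2(n+1)\eta\otimes\eta$. Thus $M$ is null $\eta$-Einstein,
that is, $D$-homothetically fixed and transverse Calabi--Yau.
\item[(ii)] $\lambda=2n+4$, so the soliton is expanding.
\item[(iii)] $\Lie_V\varphi=0$, and $V$ is an infinitesimal contact
$D$-homothetic transformation. Precisely, with $c=-4(n+1)$,
\[
\Lie_V\eta=c\eta,\qquad \Lie_V\xi=-c\xi,\qquad
\Lie_Vg=c(g+\eta\otimes\eta).
\]
\end{itemize}
\end{theorem}

\begin{remark}\upshape
The proof in \cite{GS}, the simplest earlier one known to us, consists of three
curvature computations. The $\eta$-Einstein condition comes from computing
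$\Lie_V\nabla$ and $\Lie_VR$ by Yano's commutation formulas. The value of
$\lambda$ comes from the soliton identity for the Laplacian of the scalar
curvature. Part (iii) comes from a second use of the commutation formulas, to
find $\Lie_V\Ric$. None of these is needed here. We Lie-differentiate the
defining relations of a contact metric structure. Curvature enters only through
the textbook facts (\ref{ric}) and (\ref{herm}), which are background in
\cite{GS} too, and the invariance of the Ricci tensor under homotheties.
\end{remark}

\begin{remark}\upshape
Three ingredients have earlier sources. He and Zhu \cite{HZ} start from the
identity $\Lie_\xi\Lie_Vg=0$, as we do. The formula for the bracket of $\xi$ with
a Killing field orthogonal to it was used by Belgun, Moroianu and Semmelmann
\cite[Section 2]{BMS} in decomposing the isometry algebra of a compact
$K$-contact manifold. Ghosh and Patra \cite[proof of Theorem 3.3]{GP} obtain an
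$\eta$-Einstein condition by Lie-differentiating $d\eta$ and $\varphi^2$, under
the hypothesis that $V$ is a contact vector field, and our Step 1 is their
argument. What we add is Lemma 1, which makes that hypothesis unnecessary, and
the symmetry arguments of Steps 2 and 3.
\end{remark}

\section{A Short Summary Of Sasakian Geometry}
The material of this section is standard, see \cite{Blair} and
\cite[Chapters 6 and 7]{BG}. We use the convention
$2d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$ and write $X^\flat=g(X,\cdot)$.
A contact metric structure on $M^{2n+1}$, $n\ge1$, consists of a contact form
$\eta$, its Reeb field $\xi$, a Riemannian metric $g$ and an endomorphism field
$\varphi$ satisfying
\begin{equation}\label{cm}
\eta=\xi^\flat,\qquad d\eta(X,Y)=g(X,\varphi Y),\qquad
\varphi^2=-I+\eta\otimes\xi .
\end{equation}
The field $\xi$ has unit length, and $\varphi$ is skew-adjoint with kernel
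$\mathbb{R}\xi$ and image $D=\ker\eta$. There are two ways to compute
$\Lie_X\eta$. The Leibniz rule applied to $\eta=g(\xi,\cdot)$ gives
\begin{equation}\label{leib}
\Lie_X\eta=(\Lie_Xg)(\xi,\cdot)+[X,\xi]^\flat\qquad\mbox{for every }X.
\end{equation}
When $\eta(X)=0$, Cartan's formula reads $\Lie_X\eta=2d\eta(X,\cdot)$, that is,
\begin{equation}\label{cartan}
\Lie_X\eta=-2(\varphi X)^\flat\qquad\mbox{for every section $X$ of }D.
\end{equation}

The structure is $K$-contact when $\xi$ is a Killing field. The transverse
metric $g^T=g-\eta\otimes\eta$ is then locally the pull-back of a Riemannian
metric $g_N$ on the space $N$ of local orbits of $\xi$. Let $\Ric^T$ be the
pull-back of the Ricci tensor of $g_N$. Both $g^T$ and $\Ric^T$ vanish when one
argument is $\xi$. The standard identities $\Ric(\xi,\cdot)=2n\eta$ and
$\Ric=\Ric^T-2g$ on $D$ (see \cite[Section 7.3]{BG}) combine into
\begin{equation}\label{ric}
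\Ric=\Ric^T-2g^T+2n\,\eta\otimes\eta .
\end{equation}
A Sasakian manifold is a $K$-contact manifold for which $g_N$, with the almost
complex structure induced by $\varphi$, is K\"ahler. Since the Ricci tensor of a
K\"ahler metric is Hermitian, in this case
\begin{equation}\label{herm}
\Ric^T(\varphi X,Y)=-\Ric^T(X,\varphi Y).
\end{equation}

One calls $M$ $\eta$-Einstein when $\Ric=\alpha g+\beta\,\eta\otimes\eta$. For a
constant $a>0$, the $D$-homothetic deformation replaces $(\eta,\xi,g,\varphi)$
with
\[
\big(a\eta,\ a^{-1}\xi,\ ag+a(a-1)\eta\otimes\eta,\ \varphi\big).
\]
Putting $a=e^{ct}$ and differentiating at $t=0$ produces the right-hand sides in
Theorem 1(iii), which explains the name given there to $V$.

\begin{definition}
A Sasakian manifold is null $\eta$-Einstein if $\Ric^T=0$ or, equivalently by
(\ref{ric}), if $\Ric=-2g+2(n+1)\eta\otimes\eta$.
\end{definition}
Such a manifold is transverse Calabi--Yau, as its transverse Ricci form
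vanishes. It is also called $D$-homothetically fixed, because the deformation
only rescales $g_N$ and hence keeps $\alpha=-2$.

\section{Proof Of The Theorem}
We first show that the soliton field rescales $\eta$, up to a Killing field.

\begin{lemma}
Let $(g,V,\lambda)$ be a Ricci soliton on a $K$-contact manifold, and put
$c=-(2n+\lambda)$. There is a Killing field $Z$, tangent to $D$, such that
$W=V-Z$ satisfies
\begin{equation}\label{W}
\Lie_W\eta=c\eta,\qquad [W,\xi]=-c\xi .
\end{equation}
\end{lemma}

\noindent
\textbf{Proof: }Let $U=[V,\xi]+c\xi$. The Killing field $\xi$ preserves $g$ and
$\Ric$, hence also $\Lie_Vg$ by (\ref{sol}). So
$\Lie_{[V,\xi]}g=\Lie_V\Lie_\xi g-\Lie_\xi\Lie_Vg=0$, and $U$ is Killing.

By (\ref{sol}) and (\ref{ric}) we have $(\Lie_Vg)(\xi,\cdot)=2c\eta$.
Differentiating $g(\xi,\xi)=1$ along $V$ therefore gives
$2c+2\eta([V,\xi])=0$, which says that $U$ is tangent to $D$. Also, (\ref{leib})
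gives
\[
\Lie_V\eta=c\eta+U^\flat .
\]
Comparing (\ref{leib}) and (\ref{cartan}) for $X=U$, we get
$[U,\xi]=-2\varphi U$. Thus
\[
Z=\tfrac12\varphi U=\tfrac14[\xi,U]
\]
is tangent to $D$, and is Killing because $\xi$ and $U$ are. By (\ref{cartan}),
$\Lie_Z\eta=-(\varphi^2U)^\flat=U^\flat$, so $\Lie_W\eta=c\eta$. Finally,
(\ref{leib}) for $X=W$ reads $c\eta=2c\eta+[W,\xi]^\flat$, whence
$[W,\xi]=-c\xi$. \hfill$\square$\\

\noindent
\textbf{Proof Of Theorem 1: }Take $c$, $Z$ and $W$ from Lemma 1. Put
$\kappa=n+2-\lambda/2$, and define a self-adjoint operator $S$ by
\[
g(SX,Y)=\Ric^T(X,Y)-\kappa\,g^T(X,Y).
\]
Then $S\xi=0$, and $S\varphi=\varphi S$ by (\ref{herm}). As $\Lie_Wg=\Lie_Vg$,
substitution of (\ref{ric}) turns the soliton equation (\ref{sol}) into
\begin{equation}\label{sol2}
\Lie_Wg=c(g+\eta\otimes\eta)-2g(S\,\cdot,\cdot).
\end{equation}

\noindent
\textit{Step 1. The transverse metric is Einstein.} By (\ref{W}),
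$\Lie_Wd\eta=c\,d\eta$. Applying $\Lie_W$ to the second relation in (\ref{cm}),
and using (\ref{sol2}), we get
\[
c\,g(X,\varphi Y)=c\,g(X,\varphi Y)-2g(X,S\varphi Y)
+g(X,(\Lie_W\varphi)Y),
\]
so $\Lie_W\varphi=2S\varphi$. By (\ref{W}) again, $W$ preserves
$\eta\otimes\xi$, and hence $\varphi^2$. Therefore
\begin{equation}\label{anti}
0=\Lie_W(\varphi^2)=2(S\varphi+\varphi S)\varphi=4S\varphi^2=-4S .
\end{equation}
It follows that
\begin{equation}\label{three}
\Ric^T=\kappa\,g^T,\qquad \Lie_W\varphi=0,\qquad
\Lie_Wg=c(g+\eta\otimes\eta).
\end{equation}

\noindent
\textit{Step 2. The Killing field $Z$ vanishes.} Equation (\ref{ric}) now reads
\[
\Ric=\Big(2n+\frac c2\Big)g-\frac c2\,\eta\otimes\eta ,
\]
and $c\neq0$ because $g$ is not Einstein. Since $Z$ preserves $g$ and $\Ric$, it
preserves $\eta\otimes\eta$, and so also the nowhere vanishing form $\eta$. As
$Z$ is tangent to $D$, (\ref{cartan}) gives $\varphi Z=0$ and then $Z=0$. Hence
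$W=V$.\\

\noindent
\textit{Step 3. The transverse metric is Ricci-flat.} Since $[V,\xi]=-c\xi$, the
field $V$ projects to each local orbit space $N$. By (\ref{W}) and
(\ref{three}), $\Lie_Vg^T=c\,g^T$. The local flow of the projected field thus
multiplies $g_N$ by the constants $e^{ct}$, and so preserves the Ricci tensor of
$g_N$. Consequently
\[
0=\Lie_V\Ric^T=\kappa\,\Lie_Vg^T=\kappa c\,g^T,
\]
and $\kappa=0$. This means that $\Ric^T=0$ and $\lambda=2n+4$, which are (i) and
(ii). Then $c=-4(n+1)$, and (iii) is contained in (\ref{W}) and (\ref{three})
with $W=V$. \hfill$\square$

\section{The Heisenberg Example}
The same viewpoint verifies the example given in \cite[Section 4]{GS} without
solving any differential equation. The Heisenberg group is $\mathbb{R}^{2n+1}$
with the Sasakian structure determined by
\[
\eta=\frac12\Big(dz-\sum_{i=1}^n y^i dx^i\Big),\qquad
g^T=\frac14\sum_{i=1}^n\big((dx^i)^2+(dy^i)^2\big).
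\]
Its transverse metric is flat, so $\Ric=-2g+2(n+1)\eta\otimes\eta$ by
(\ref{ric}). The dilations $(x,y,z)\mapsto(e^tx,e^ty,e^{2t}z)$ multiply both
$\eta$ and $g^T$ by $e^{2t}$. Their generator
\[
E=\sum_{i=1}^n\Big(x^i\frac{\partial}{\partial x^i}
+y^i\frac{\partial}{\partial y^i}\Big)+2z\frac{\partial}{\partial z}
\]
therefore satisfies $\Lie_Eg=2(g+\eta\otimes\eta)$, and (\ref{sol}) holds with
$V=-2(n+1)E$ and $\lambda=2n+4$.

\begin{remark}\upshape
Beyond the $K$-contact condition, the proof of Theorem 1 used only
$S\varphi=\varphi S$. All the equations in Theorem 1 therefore hold for a
non-trivial Ricci soliton on a $K$-contact manifold whose Ricci operator $Q$
commutes with $\varphi$. For an arbitrary $K$-contact Ricci soliton, the first
two equalities of (\ref{anti}) remain valid and give
$Q\varphi+\varphi Q=(2n-\lambda)\varphi$. Composing with $\varphi$ and taking the
trace, we find that the scalar curvature equals $2n(n+1)-n\lambda$. This
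recovers its constancy, which was proved in \cite{GS2}.
\end{remark}

\end{document}
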